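\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\BCC}{BCC}
\DeclareMathOperator{\Lip}{Lip}
\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\X{\mathcal X}
\newcommand\hX{\widehat{\mathcal X}}
\newcommand\La{\Lambda}
\newcommand\eps{\epsilon}
\newcommand\from{\colon}

\title{Axis Bundles of Arbitrary Fold Lines in Outer Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
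Handel and Mosher proved that the axis bundle of a nongeometric, fully irreducible outer automorphism of a free group is proper homotopy equivalent to a line. We remove the automorphism, and all irreducibility hypotheses, from their theory. Every fold line in outer space with at least two gates at each vertex runs from a filling lamination $\La$ to a boundary tree $T$. We prove that the axis bundle of $(\La,T)$ is contractible, as is every nonempty level set of its length function. The bundle is proper homotopy equivalent to a line if and only if $\La$ and $T$ satisfy a binding condition, stated in terms of Whitehead graphs; otherwise it has one end. When $T$ is arational the condition always holds, and we determine exactly which laminations are joined to $T$ by a fold line.
\end{abstract}

\tableofcontents

\section{Introduction}

A Teichm\"uller geodesic is determined by two measured foliations that together bind the surface. Neither foliation has to be minimal, and no mapping class has to preserve them. In the outer space $\X$ of a free group $F=F_r$, $r\ge2$, Handel and Mosher \cite{HM} found a substitute for the \emph{periodic} Teichm\"uller geodesics. To a nongeometric, fully irreducible $\phi\in\Out(F)$ they associate the \emph{axis bundle} $\A_\phi$, the union of the fold lines from the repelling tree of $\phi$ to its attracting tree $T_+$. They prove that $\A_\phi$ consists of those trees that map to $T_+$ isometrically along the leaves of the expanding lamination of $\phi$, and that the inclusion of each of these fold lines into $\A_\phi$ is a proper homotopy equivalence.

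Their proof uses the singularity structure of $\phi$ and the action of $\phi$ on the bundle. We study the bundle through an arbitrary fold line, where neither is available, and find the exact condition under which it is proper homotopy equivalent to that line.

\subsection{The axis bundle of a lamination and a tree}

An \emph{$F$-tree} is a minimal, very small action of $F$ on an $\R$-tree $T$; its translation length function is $\ell_T$. The free simplicial $F$-trees form the unprojectivized outer space $\hX$, and the others are \emph{boundary trees}. For $S\in\hX$, let $\Len S$ be the total length of the graph $S/F$ and $\sys S$ the length of its shortest circuit. All maps of trees are equivariant and Lipschitz.

A \emph{line} is an ordered pair of distinct points of $\partial F$. A line $L$ is realized by an oriented geodesic $L_S$ in each $S\in\hX$. A \emph{lamination} is a nonempty closed set of lines, called its leaves, that is invariant under $F$ and under reversal. It \emph{fills} if every edge of every tree in $\hX$ lies in a leaf, that is, if no proper free factor system carries it.

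\paragraph{Weak train tracks.} Let $\La$ be a filling lamination and $T$ an $F$-tree. Following \cite{HM}, a map $S\to T$ with $S\in\hX$ is a \emph{$\La$-isometry} if it is isometric on $L_S$ for every leaf $L$, and $S$ is then a \emph{weak train track}. We set
$$\A(\La,T)=\{S\in\hX \mid \text{there is a $\La$-isometry } S\to T\}.$$
This set projects homeomorphically onto a closed subset of $\X$ (Lemma~\ref{polyhedron}). For the expanding lamination and the attracting tree of $\phi$ it is $\A_\phi$.

\paragraph{Fold lines.} A \emph{fold line} is a path $t\mapsto R_t$ in $\hX$, $t\in\R$, whose projection to $\X$ is proper and injective, together with maps $f_{ts}\from R_s\to R_t$ for $s\le t$. The maps are isometric on edges, and $f_{ut}f_{ts}=f_{us}$, $f_{ss}=\mathrm{Id}$. We also require that each vertex of $R_s$ have at least two gates, meaning two directions with distinct images under $f_{ts}$. This is the ``minimality condition'' of \cite{GL,HM}; it holds automatically along the fold lines that make up $\A_\phi$.

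A fold line \emph{runs from $\La$ to $T$} if $\La$ is a filling lamination, every $f_{ts}$ is a $\La$-isometry, and $R_t\to T$ as $t\to+\infty$. By Proposition~\ref{ends}, \emph{every} fold line runs from some filling lamination to some boundary tree. We record the negative end by a lamination because it need not converge to a tree; see \cite[Section 7.1]{HM} and \cite{BGT}.

\paragraph{Binding.} The \emph{Whitehead graph} $W(v;S)$ of a lamination at a vertex $v$ of $S\in\hX$ has a vertex for each direction at $v$ and an edge for each turn taken by a leaf. The lamination is \emph{taut in $S$} if $W(v;S)-d$ is connected for every $v$ and every direction $d$ at $v$. It is \emph{loose} if it is taut in no $S\in\hX$.

For $1\ne w\in F$ let $\La_w$ be the lamination formed by the axes of the conjugates of $w^{\pm1}$. Call $w$ \emph{peripheral} for $\La$ if $\La\cup\La_w$ is loose. We say that $\La$ \emph{binds} $T$ if there is $\eps>0$ such that
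$$\ell_T(w)\ge\eps\quad\text{for every $w$ that is peripheral for $\La$.}$$
This replaces the condition that no curve on a surface be disjoint from both foliations.

\subsection{The main theorems}

\begin{theorem}\label{ThmContractible}
Suppose that some fold line runs from $\La$ to $T$. Then $\A=\A(\La,T)$ is the closure of the union of all fold lines from $\La$ to $T$. For every interval $J$, the set $\A_J=\{S\in\A\mid \Len S\in J\}$ is empty or contractible. In particular $\A$ and all its nonempty level sets are contractible.
\end{theorem}

\begin{theorem}\label{ThmProper}
Let $\gamma$ be a fold line from $\La$ to $T$. If $\La$ binds $T$, then the inclusion of $\gamma$ into $\A(\La,T)$ is a proper homotopy equivalence. If $\La$ does not bind $T$, then $\A(\La,T)$ has exactly one end, and so is not proper homotopy equivalent to a line.
\end{theorem}

Both alternatives occur. Some hypothesis on the pair is needed in Theorem~\ref{ThmContractible}, because there are a filling lamination $\La$ and a boundary tree $T$ for which $\A(\La,T)$ is disconnected. These examples are in Section~\ref{SecExamples}.

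Recall that $T$ is \emph{arational} if it has dense orbits and every proper free factor acts freely and simplicially on its minimal subtree \cite{Re}. The attracting tree of any fully irreducible outer automorphism, geometric or not, is arational \cite{BFH,Re}. Irreducibility at either end of a fold line, or merely along a long segment of it, is enough for binding.

\begin{theorem}\label{ThmBinding}
Let $\gamma$ be a fold line from $\La$ to $T$. Then $\La$ binds $T$ in each of the following cases.
\begin{enumerate}
\item $T$ is arational.
\item $\La$ is the expanding lamination of a fully irreducible outer automorphism.
\item The trees and maps of $\gamma$ agree on $[-t_0,t_0]$ with those of a periodic fold line $\gamma_0$ of a fully irreducible outer automorphism, where $t_0$ depends only on $\gamma_0$.
\end{enumerate}
\end{theorem}

For arational trees we also settle the existence of fold lines. A line \emph{has bounded image in $T$} if its image is bounded under some, hence every, map to $T$ from a tree in $\hX$.

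\begin{theorem}\label{ThmArational}
Let $T$ be arational and let $\La$ fill. Some fold line runs from $\La$ to $T$ if and only if $\La$ is loose and no leaf of $\La$ has bounded image in $T$. In that case every point of $\A(\La,T)$ lies on such a line, $\Len\from\A(\La,T)\to(0,\infty)$ is a proper surjection, and $S\in\A(\La,T)$ converges to $T$ as $\Len S\to0$.
\end{theorem}

\subsection{Two questions of Handel and Mosher}

Question~2 of \cite{HM} asks whether the level sets of length on $\A_\phi$ are contractible, and Theorem~\ref{ThmContractible} shows that they are. Question~4 asks which pairs of endpoints support a theory of axes like that of $\phi$. With the negative end recorded by a lamination, Theorems~\ref{ThmContractible} and~\ref{ThmProper} answer this for all pairs that are joined by at least one fold line.

\paragraph{Relations to other work.} For nongeometric, fully irreducible $\phi$, Mosher and Pfaff \cite{MP} decide when $\A_\phi$ is a single line, and Pfaff and Tsang \cite{PT} decompose $\A_\phi$ into branched cubes. Bestvina and Reynolds \cite[Theorem 6.6]{BR} obtain fold lines between arational trees as limits of finite fold paths; our existence proof takes a similar limit. Legal laminations were introduced in \cite{HM} and studied further in \cite{NPR}.

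Like \cite{HM}, we use Skora's deformation of morphisms. Splitting at a cut vertex goes back to Whitehead \cite{Wh}, and is used in \cite[Sections 4 and 5]{HM}. For finitely many conjugacy classes, tautness is the condition studied by Cashen and Macura \cite{CaM} and called local irreducibility by Wilton \cite{Wi}. Lemma~\ref{local} plays the role of the factorization results of \cite[Proposition 5.4]{HM} and \cite{BGH}. Those results need an irreducible target and a comparison of the turns taken at its branch points. We avoid both requirements by allowing the domain to move slightly.

\subsection{Contents and proofs}

Section~\ref{SecPrelim} contains preliminaries. Section~\ref{SecWhitehead} shows that weak train tracks of a loose lamination can be lengthened continuously. Section~\ref{SecWTT} shows that any compact family of weak train tracks can be perturbed so that it folds onto a single simplicial tree. Section~\ref{SecTopology} combines the two deformations, and Section~\ref{SecFold} treats fold lines and examples.

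\begin{proof}[The proofs of the main theorems]
Let $\gamma=(R_t)$ run from $\La$ to $T$. By Proposition~\ref{ends}, $\gamma$ lies in $\A$ and the standing assumptions of Section~\ref{SecTopology} hold. Theorem~\ref{ThmContractible} follows from Propositions~\ref{contractible} and~\ref{dense}.

Along $\gamma$ the length is strictly decreasing and the systole is nonincreasing. By Proposition~\ref{ends}, $\Len R_t\to\infty$ as $t\to-\infty$ and $\sys R_t\to0$ as $t\to+\infty$. Thus $\rho=1/\sys-\Len$ maps $\gamma$ homeomorphically onto $\R$, and Theorem~\ref{ThmProper} follows from Proposition~\ref{proper}.

Theorems~\ref{ThmBinding} and~\ref{ThmArational} are proved in Sections~\ref{SecCriteria} and~\ref{SecArational}.
\end{proof}

\subsection{Problems and questions}

Two points are settled here only for arational trees.

\begin{question}
If $T$ is not arational, which laminations are joined to $T$ by a fold line?
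\end{question}

\begin{question}
For which pairs is the union of the fold lines from $\La$ to $T$ already closed?
\end{question}

\section{Preliminaries}\label{SecPrelim}

\subsection{Outer space}

We use the standard facts reviewed in \cite[Section 2]{HM}. The vertices of a tree $\Sigma\in\hX$ are its branch points, so it has at most $3r-3$ orbits of edges. Its \emph{closed cone} consists of the trees in $\hX$ obtained by changing edge lengths, where a forest in $\Sigma/F$ may receive length zero. The closed cones form a locally finite cover of $\hX$. The functions $\Len$ and $\sys$ are continuous, and the inequalities $\Len\le b$, $\sys\ge\eps>0$ define a compact subset of each closed cone.

An $F$-tree is determined by its length function, and the topology of length functions agrees with the equivariant Gromov topology \cite{CM,Pa}. A minimal action of a finitely generated free group is free and simplicial exactly when the translation lengths of nontrivial elements are bounded away from zero.

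\begin{lemma}\label{ball}
Given $R\in\hX$ and $b,c>0$, the trees $S\in\hX$ with $\Len S\le b$ that have a $c$-Lipschitz map to $R$ form a relatively compact subset of $\hX$.
\end{lemma}

\begin{proof}
Some basis of $F$ moves a point of $S$ by at most $2b$, and so moves a point of $R$ by at most $2bc$. There are finitely many such bases up to conjugation. Hence each $\ell_S(w)$ is bounded above independently of $S$, while $\ell_S\ge\ell_R/c$.
\end{proof}

\subsection{Bounded cancellation}

For a map $f$ from $S\in\hX$ to an $F$-tree $T$, let $\BCC(f)$ be the least $\beta$ such that $f[x,y]$ always lies in the closed $\beta$-neighborhood of $[fx,fy]$. By \cite[Lemma 3.1]{BFH}, $\BCC(f)\le\Lip(f)\Len S$. For $z\in[x,y]$ we have
\begin{equation}\label{bcc1}
d(fx,fy)\ge d(fx,fz)+d(fz,fy)-2\BCC(f).
\end{equation}
If $x_0,\dots,x_k=wx_0$ lie in order on the axis of $w$, iterating this along the axis gives
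\begin{equation}\label{bcc2}
\ell_T(w)\ge\sum_{i=1}^k d(fx_{i-1},fx_i)-2k\BCC(f).
\end{equation}

\begin{lemma}\label{overlap}
Let $[p_-,p_+]\subset T$ have midpoint $p$ and length greater than $2\BCC(f)$. If $f(x_\pm)=f(x'_\pm)=p_\pm$, then every point of $[x_-,x_+]$ that maps to $p$ lies in $[x'_-,x'_+]$.
\end{lemma}

\begin{proof}
The segments $[x_-,x'_-]$, $[x'_-,x'_+]$, $[x'_+,x_+]$ cover $[x_-,x_+]$, and the images of the first and last miss $p$.
\end{proof}

\begin{lemma}\label{limitaxis}
Let $g_n\from R\to T_n$ and $g\from R\to T$ be $1$-Lipschitz, where $R\in\hX$, and suppose that $d(g_nx,g_ny)\to d(gx,gy)$ for all $x,y$. If $w_n\ne1$ and $\ell_{T_n}(w_n)\to0$, then, after conjugating and passing to a subsequence, the axes of the $w_n$ converge to a line with bounded image in $T$.
\end{lemma}

\begin{proof}
Translate the axes to meet a compact fundamental domain of $R$, and extract a limit. A segment $[x,y]$ of the limit lies, for large $n$, in the segment $[x,w_n^jx]$ of the axis of $w_n$, with $j$ independent of $n$. By \eqref{bcc2}, applied to $w_n^j$ with $k=1$, its image under $g_n$ has diameter at most $j\ell_{T_n}(w_n)+4\Len R$. So $d(gx,gy)\le4\Len R$.
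\end{proof}

\subsection{Folds}\label{SecFolds}

Let $\La$ fill. A $\La$-isometry is isometric on edges and has at least two gates at each vertex. Compositions of $\La$-isometries are $\La$-isometries. If a $\La$-isometry factors through a tree in $\hX$ by $1$-Lipschitz maps, then both factors are $\La$-isometries. A $\La$-isometry to a boundary tree must identify two directions at some vertex, so it factors through a strictly shorter tree.

A $\La$-isometry $f\from S\to S'$ between trees in $\hX$ is a finite composition of Stallings folds, which can be interpolated to give a path from $S$ to $S'$ with maps as in the definition of a fold line \cite[Section 2.3]{HM}. A fold of length $s$ reduces $\Len$ by $s$ and has cancellation constant at most $s$. Therefore
\begin{equation}\label{bcc3}
\BCC(f)\le\Len S-\Len S',
\end{equation}
and $f$ is an isometry if $\Len S=\Len S'$.

We use Skora's deformation in the following form.

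\begin{theorem}[{\cite[Propositions 3.4, 3.6, 3.10]{GL}}]\label{skora}
Let $\mathcal M$ be the space of maps $f\from S\to R$ between trees in $\hX$ that are isometric on edges and have at least two gates at each vertex, with the equivariant Gromov topology. There is a continuous map $\mathcal M\times[0,\infty]\to\hX$, $(f,t)\mapsto S_t(f)$, such that $S_0(f)=S$, $S_\infty(f)=R$, and $f$ factors through each $S_t(f)$ by $1$-Lipschitz maps.
\end{theorem}

\section{Whitehead graphs and splitting}\label{SecWhitehead}

\subsection{Cuts}

A \emph{cut} is a nonempty, proper, clopen set $H\subset\partial F$. An oriented edge $e$ of a tree in $\hX$ determines the cut $H_e$ of ends toward which it points. The cuts of all its edges determine the tree up to edge lengths. A line \emph{crosses} $H$ if exactly one of its endpoints lies in $H$, and \emph{enters} $H$ if that endpoint is the terminal one.

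The next two lemmas are versions of Whitehead's argument.

\begin{lemma}\label{fills}
A lamination fills if and only if every cut is crossed by a leaf.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Suppose that $\La$ fills. All its Whitehead graphs are connected, since otherwise some tree, obtained by blowing up a vertex if necessary, would have an edge in no leaf.

Assume that no leaf crosses $H$. Then each leaf lies on one side of each translate of $H$. Call two leaves equivalent if they lie on the same side of every translate, and call an edge \emph{mixed} if it contains leaves from both sides of $H$ itself. In any tree, all but finitely many edges $e$ have $1_H$ constant on $H_e$ or on $H_{\bar e}$. So only finitely many edges are mixed, and the number $n(e)\ge1$ of classes of leaves through $e$ is finite. Choose $S\in\hX$ minimizing $\sum(n(e)-1)$, summed over orbits of edges.

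Some edge of $S$ is mixed: otherwise, by connectivity of the Whitehead graphs, all leaves would lie on one side of $H$, although their endpoints are dense. Choose a mixed edge $e$ with an endpoint $v$ at which no other edge is mixed. The other edges at $v$ fall into two nonempty sets $A,B$ according to the side of their leaves, and no leaf turns from $A$ to $B$. Equivariantly pull $A$ and $B$ away from $v$ along new edges $e_A,e_B$, and then collapse $e$, which is now not a loop in the quotient. Since $n(e)=n(e_A)+n(e_B)$, the sum drops by one. Erasing vertices of valence two does not increase it, a contradiction.
\end{proof}

\begin{lemma}\label{taut}
Suppose that $\La$ is taut in $S$. If every leaf crossing a cut $H$ passes through the edge $e$ of $S$, then $H=H_e$ or $H=H_{\bar e}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $1_H$ is constant on $H_e$. If not, consider the finitely many oriented edges $e'$ such that $H_{e'}\subset H_e$ and $1_H$ is not constant on $H_{e'}$. Choose one farthest from $e$, with terminal vertex $v$. Then $1_H$ is constant beyond each direction at $v$ other than $\bar e'$, and both values occur. As $W(v;S)-\bar e'$ is connected, some leaf turns between two such directions with different values. This leaf crosses $H$ and does not pass through $e$.
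\end{proof}

\subsection{Continuous splitting}

\begin{lemma}\label{split}
Let $\La$ be filling and loose, and let $K\subset\hX$ be compact. There is a homotopy $\Phi_s\from\hX\to\hX$, $0\le s\le1$, with $\Phi_0=\mathrm{Id}$, such that each $\Phi_s(U)$ has a $\La$-isometry to $U$, and $\Len\Phi_s(U)>\Len U$ for $U\in K$ and $s>0$.
\end{lemma}

\begin{proof}
We first work near one tree $S$. Since $\La$ is loose, there are a vertex $v$, an edge $d$ at $v$, and a partition of the other edges at $v$ into nonempty sets $A,B$ such that no leaf turns from $A$ to $B$. Each tree $U$ in a small neighborhood $N$ of $S$ has an edge corresponding to each edge $e$ of $S$; let $m_e$ be its midpoint. Cutting $U$ at all these midpoints gives finite trees, one for each vertex of $S$. Let $\sigma$ be the piece corresponding to $v$. Then $\sigma=\sigma_A\cup\sigma_B$, where $\sigma_A$ is spanned by $m_d$ and the $m_a$ for $a\in A$, and likewise for $B$.

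For $a\in A$ and $b\in B$ let $h_{ab}$ be the length of $[m_d,m_a]\cap[m_d,m_b]$, and let $h=\max h_{ab}>0$. Glue disjoint copies of $\sigma_A$ and $\sigma_B$ along the part of $\sigma_A\cap\sigma_B$ within distance $(1-s)h$ of $m_d$. Replacing $\sigma$ equivariantly by the resulting finite tree gives a tree $U^s\in\hX$. We have $U^0=U$, and $\Len U^s>\Len U$ for $s>0$. Each leaf that passes through $\sigma$ does so within $\sigma_A$ or within $\sigma_B$, so the natural map $U^s\to U$ is a $\La$-isometry.

Within the piece, the only distances between midpoints that change are those from $m_a$ to $m_b$, which increase by $2\max\{0,h_{ab}-(1-s)h\}$. Each translation length in $U^s$ is a fixed sum of distances across pieces. Hence $U^s$ is continuous in $(U,s)$.

Now choose finitely many such neighborhoods $N_i$, and continuous functions $\chi_i\from\hX\to[0,1]$ supported in $N_i$, such that at each point of $K$ some $\chi_i$ is positive. Let $\Phi_s$ be the composition of the maps $U\mapsto U^{s\chi_i(U)}$, each defined using $N_i$ and extended by the identity. None of these maps shortens a tree. For $U\in K$ and $s>0$, the first one with $\chi_i(U)>0$ lengthens it.
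\end{proof}

\begin{corollary}\label{long}
Let $\La$ be filling and loose, $R\in\hX$, and $b>0$. The identity of $\A(\La,R)$ is homotopic, through self-maps that shorten no tree, to a map all of whose values have length greater than $b$.
\end{corollary}

\begin{proof}
Let $K$ be the closure of $\{U\in\A(\La,R)\mid\Len U\le b\}$, which is compact by Lemma~\ref{ball}. On $K$ the map $\Phi_1$ increases length by a definite amount. Use the homotopy $(\Phi_s)^n$ for large $n$.
\end{proof}

\begin{corollary}\label{loose}
Let $\La$ fill and let $R\in\hX$. The following are equivalent.
\begin{enumerate}
\item $\La$ is loose.
\item Trees in $\A(\La,R)$ have arbitrarily long edges.
\item For every $D$ there is a cut such that all leaves crossing it share a segment of length $D$ in $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{long} shows that (1) implies (2). The cuts of long edges show that (2) implies (3). Condition (3) is independent of $R$, since trees in $\hX$ are equivariantly quasi-isometric. By Lemma~\ref{taut} it fails in a tree in which $\La$ is taut, because distinct edges have distinct cuts.
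\end{proof}

\section{Weak train tracks}\label{SecWTT}

In this section $\La$ is a filling lamination, $T$ is an $F$-tree, and $\A=\A(\La,T)$. If $\A\neq\emptyset$, each leaf $L$ has a well-defined realization $L_T$, its image under any $\La$-isometry. Indeed, two such images are oriented geodesics at bounded distance with the same ends.

\subsection{Polyhedral structure}

Suppose that $\A\ne\emptyset$, and let $\Sigma\in\hX$. For a vertex $v$ of $\Sigma$, let $I_v$ be the intersection of the $L_T$ over all leaves through $v$. It is a closed interval, possibly empty or unbounded. Let $P_\Sigma$ be the set of equivariant choices of points $x_v\in I_v$ such that the vertices of each $L_\Sigma$ go to points in weakly increasing order along $L_T$.

If $[v,v']$ is an edge in a leaf $L$, the signed distance from $x_v$ to $x_{v'}$ along $L_T$ is an affine function on $I_v\times I_{v'}$. Up to sign this function is independent of $L$. So $P_\Sigma$ is a convex polyhedron, on which the numbers $d(x_v,x_{v'})$ are affine. When these numbers are the edge lengths of a tree $S$ in the closed cone of $\Sigma$, the points $x_v$ define a $\La$-isometry $S\to T$. Every $\La$-isometry with domain in the cone arises in this way.

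\begin{lemma}\label{polyhedron}
The set $\A$ is a closed subpolyhedron of $\hX$ that meets each closed cone in a convex set. It projects homeomorphically onto a closed subset of $\X$. If $S_n\to S$ in the closed cone of $\Sigma$, then any sequence of $\La$-isometries $f_n\from S_n\to T$ has a subsequence converging in $P_\Sigma$ to a $\La$-isometry $S\to T$.
\end{lemma}

\begin{proof}
Each element of $F$ moves $f_n(v)$ by a bounded amount. As $T$ has two hyperbolic elements whose axes have bounded intersection, $f_n(v)$ stays in a bounded part of $I_v$. This proves the last statement, and the first follows from it and the description above.

Let $S\in\A$. A leaf passes twice through some oriented edge of $S/F$. Closing it up there gives an element whose axis maps isometrically to $T$. Therefore $\sup_w\ell_T(w)/\ell_S(w)=1$. This supremum is homogeneous of degree $-1$ in $S\in\hX$, and it is continuous by \cite{FM}. The set on which it equals $1$ is thus the image of a continuous section of $\hX\to\X$.
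\end{proof}

The sets $\A_J$ and the open subsets of $\A$ are therefore polyhedra, and in particular ANRs. We use the following consequences without comment. Such a space is contractible if it is nonempty and every sphere in it is null-homotopic, and it is then an absolute retract. A map into it from a finite complex is homotopic to every sufficiently close map. Such a map can be approximated by a piecewise linear (PL) map, keeping it fixed on a subcomplex where it is already PL. After subdivision, a PL map takes each simplex affinely into a closed cone.

\begin{lemma}\label{closed}
If $S_n\to S$ in $\hX$, the $F$-trees $T_n$ converge to $T$, and $S_n\in\A(\La,T_n)$, then $S\in\A(\La,T)$.
\end{lemma}

\begin{proof}
We may assume that the $S_n$ lie in one cone. Base each $T_n$ at the image of a fixed vertex and take an ultralimit. We get a map from $S$ to an $\R$-tree with length function $\ell_T$, hence with minimal subtree $T$, and this map is isometric on leaves. The image of a leaf is a bi-infinite geodesic at bounded distance from $T$, so it lies in $T$. The leaves cover $S$.
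\end{proof}

\subsection{Folding onto a simplicial tree}

\begin{lemma}\label{fold}
Let $R\in\hX$, and let $u\from K\to\A(\La,R)$ be a PL map from a finite complex. There is a continuous map $\theta\from K\times[\Len R,\infty)\to\A(\La,R)$ such that $u(k)$ has a $\La$-isometry to $\theta(k,c)$ and
$$\Len\theta(k,c)=\min\{c,\Len u(k)\}.$$
In particular $\theta(k,\Len R)=R$, and $\theta(k,c)=u(k)$ for $c\ge\Len u(k)$. The set $\{U\in\A(\La,R)\mid\Len U<c\}$ is contractible for $\Len R<c\le\infty$.
\end{lemma}

\begin{proof}
Choose a $\La$-isometry $f_k\from u(k)\to R$ for each vertex $k$ of $K$, and extend affinely over each simplex using the polyhedra $P_\Sigma$. The extensions are consistent, because the polyhedron of a face of a cone embeds affinely in that of the cone. Over a simplex, distances in $u(k)$ and distances between images under $f_k$ vary continuously. So $k\mapsto f_k$ is a continuous map to $\mathcal M$.

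The trees $S_t(f_k)$ of Theorem~\ref{skora} lie in $\A(\La,R)$ and receive $\La$-isometries from $u(k)$. Moreover $S_t(f_k)$ maps to $S_{t'}(f_k)$ for $t\le t'$, compatibly with $f_k$, by the semiflow property \cite[Proposition 3.11]{GL}. So the path has exactly one tree of each length between $\Len R$ and $\Len u(k)$, and this defines $\theta$. To check continuity, let $(k_n,c_n)\to(k,c)$ and write $\theta(k_n,c_n)=S_{t_n}(f_{k_n})$. Along any subsequence with $t_n\to t\in[0,\infty]$, the limit $S_t(f_k)$ has the length that characterizes $\theta(k,c)$.

The last assertion follows by applying $\theta$ to PL spheres.
\end{proof}

\subsection{Approximation}

If $g\from R\to T$ is a $\La$-isometry then $\A(\La,R)\subset\A$. The next lemma, our main technical result, compares the two sets when $g$ has little cancellation.

\begin{lemma}\label{local}
Let $N_1$ be a neighborhood of $S$ in $\A$. There are a neighborhood $N$ of $S$ in $\A$ and a number $\beta>0$ such that, for every $\La$-isometry $g\from R\to T$ with $\BCC(g)<\beta$, some nonempty contractible set $C$ satisfies
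$$N\cap\A(\La,R)\ \subset\ C\ \subset\ N_1\cap\A(\La,R).$$
\end{lemma}

\begin{proof}
\emph{Case 1: there is only one $\La$-isometry $f\from S\to T$.}
For $Q\in\hX$ and $\delta>0$ put
$$C(Q,\delta)=\{U\in\A(\La,Q)\mid\Len U<\Len S+\delta\}.$$
Suppose that $Q_n\to S$, $\delta_n\to0$ and $U_n\in C(Q_n,\delta_n)$. For large $n$ there are $2$-Lipschitz maps $Q_n\to S$, so the sequence $U_n$ is relatively compact by Lemma~\ref{ball}. By Lemma~\ref{closed} any limit point lies in $\A(\La,S)$. It has length at most $\Len S$, so it equals $S$. We can therefore fix $\delta>0$ such that, for every $Q\in\A$ close enough to $S$, we have $\Len Q<\Len S+\delta$ and $C(Q,\delta)\subset N_1$.

Let $\beta$ be less than half the length of each edge of $S$, and let $\BCC(g)<\beta$. For an oriented edge $e$ of $S$ let $p_e\in e$ be at distance $\beta$ from the initial vertex, and call $[p_e,p_{\bar e}]$ the \emph{middle segment} of $e$. All leaves through $e$ contain $f(e)$ in $T$. By Lemma~\ref{overlap}, their realizations in $R$ pass through a common point $z_e$ over $f(p_e)$.

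For each vertex $v$ of $S$ let $\tau_v$ be a copy of the convex hull in $R$ of the points $z_e$, for $e$ starting at $v$. Form a tree $Q$ from the disjoint union of the $\tau_v$ and the middle segments by attaching $p_e$ to $z_e$. The action on $Q$ is free and cocompact, with no vertex of valence one, so $Q\in\hX$. A leaf that takes the turn $\{e,e'\}$ at $v$ contains in $R$ the segment $[z_e,z_{e'}]$, of length $2\beta$. It follows that the natural map $Q\to R$ is a $\La$-isometry. Since $W(v;S)$ is connected, $\tau_v$ is the union of these segments and has total length $O(\beta)$. Collapsing the $\tau_v$ gives $S$ with each edge shortened by $2\beta$. So $Q$ is close to $S$ when $\beta$ is small, uniformly in $g$. Fix $\beta$ so small that $\Len Q<\Len S+\delta$ and $C=C(Q,\delta)\subset N_1$. Then $C\subset\A(\La,R)$, and $C$ is contractible by Lemma~\ref{fold}.

By Lemma~\ref{polyhedron} and the uniqueness of $f$, there is a neighborhood $N$ of $S$ with the following properties. Each $U\in N$ has length less than $\Len S+\delta$ and has an edge corresponding to each edge $e$ of $S$. Every $\La$-isometry $U\to T$ maps this edge over $f[p_e,p_{\bar e}]$.

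Let $U\in N$ have a $\La$-isometry $h\from U\to R$. Applying the last property to $gh$, we see that the edge corresponding to $e$ has a subsegment which $h$ maps onto $[z_e,z_{\bar e}]$. Remove the interiors of these subsegments. The remaining piece corresponding to $v$ is covered by leaf segments, each mapped by $h$ onto some $[z_e,z_{e'}]$ with $e,e'$ starting at $v$. So this piece maps into $\tau_v$. Hence $h$ factors through $Q$ by $1$-Lipschitz maps, and $U\in C$.

\emph{Case 2: there are distinct $\La$-isometries $f,f'\from S\to T$.}
As in \cite[Theorem 5.8]{HM}, on each leaf $L$ the two maps differ by a translation of $L_T$. So $d(fx,f'x)$ is a constant $c>0$. Orient the leaves so that these translations are positive. For each vertex $v$, all leaves through $v$ contain the positively oriented segment $J_v=[fv,f'v]$, and hence their orientations agree wherever they overlap in $T$.

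We claim that every $U\in\A$ near $S$ has a $\La$-isometry $f^*\from U\to T$ such that, for each vertex $x$ of $U$, the leaves through $x$ share in $T$ a segment of radius $c/4$ about $f^*(x)$. By Lemma~\ref{polyhedron} it suffices to check this for large $n$ when $U_n\to S$ within one open cone and $\La$-isometries $f_n\from U_n\to T$ converge to some $f''\from S\to T$. On each leaf, $f''$ is $f$ followed by a translation. Its signed length $s$ is the same for leaves through a common vertex, and therefore for all leaves. Let $x$ be a vertex of $U_n$ that collapses to $v$. The leaves through $x$ contain $f_n(x)$ and $J_v$. For large $n$, translating $f_n(x)$ by $c/2-s$ along any one of them gives the same point, and this point is within $c/4$ of the midpoint of $J_v$. These points define $f^*$, proving the claim.

If $\BCC(g)<\beta=c/4$, then by Lemma~\ref{overlap} the leaves through $x$ pass through a common point of $R$ over $f^*(x)$. Sending $x$ to this point defines a $\La$-isometry $U\to R$. Thus a neighborhood of $S$ in $\A$, independent of $g$, lies in $\A(\La,R)$. Take for $N=C$ a sufficiently small contractible neighborhood of $S$.
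\end{proof}

Fix a metric inducing the topology of $\hX$.

\begin{proposition}\label{approx}
Let $g_n\from R_n\to T$ be $\La$-isometries with $\BCC(g_n)\to0$.
\begin{enumerate}
\item The trees $R_n$ converge to $T$.
\item Let $u\from K\to\A$ be a map from a finite complex and let $\eps>0$. For all large $n$ there is a map $u'\from K\to\A(\La,R_n)$ that is $\eps$-close to $u$.
\item If $\La$ is loose and $T$ is a boundary tree, then in (2) we may require that $\Len u'(k)=\Len u(k)$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{local}, for large $n$ there are trees $Q_n\in\A(\La,R_n)$ in a fixed compact set. The axis of $w$ in $R_n$ is covered by the images of the edges of its axis in $Q_n$, and $g_n$ is isometric on each such image. There are boundedly many of these edges in a period. So \eqref{bcc2} gives $0\le\ell_{R_n}(w)-\ell_T(w)=O(\BCC(g_n))$.

(2) Write $\B_n=\A(\La,R_n)$. By Lemma~\ref{local} and compactness of $u(K)$, for each $\eta>0$ there is $\delta(\eta)\in(0,\eta)$ such that the following holds for all large $n$. For every $S\in u(K)$, the set $B(S,\delta(\eta))\cap\B_n$ lies in a nonempty contractible subset of $B(S,\eta)\cap\B_n$.

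Let $m=\dim K$, $\eps_m=\eps$, and $\eps_{i-1}=\frac12\delta(\eps_i/2)$. Subdivide $K$ so that the image of each simplex has diameter less than $\eps_0$. We define $u'$ on the $i$-skeleton so that it is $\eps_i$-close to $u$. This is possible for $i=0$. The boundary of an $i$-simplex with a vertex $k$ has already been mapped into $B(u(k),\delta(\eps_i/2))\cap\B_n$, so $u'$ extends over the simplex with values in $B(u(k),\eps_i/2)\cap\B_n$.

(3) By (2), every tree in $\A$ has length at least $\limsup\Len R_n$. The inequality is strict, because $\A$ has no shortest tree (Section~\ref{SecFolds}). So $\Len R_n<\min_k\Len u(k)$ for large $n$.

Apply (2) to $\Phi_su$, where $\Phi_s$ is given by Lemma~\ref{split} for the compact set $u(K)$ and $s$ is small. We obtain a PL map $u_1\from K\to\B_n$, as close to $u$ as we wish, with $\Len u_1(k)>\Len u(k)$. Let $\theta$ be given by Lemma~\ref{fold} for $u_1$, and put $u'(k)=\theta(k,\Len u(k))$. By \eqref{bcc2} and \eqref{bcc3},
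$$0\le\ell_{u_1(k)}(w)-\ell_{u'(k)}(w)\le2c_w\bigl(\Len u_1(k)-\Len u(k)\bigr),$$
where $c_w$ bounds the number of edges in the circuit of $w$ over a compact neighborhood of $u(K)$. Hence $u'$ tends uniformly to $u$ as $u_1$ does.
\end{proof}

\subsection{Finiteness of long edges}

Call a map $g\from R\to T$ \emph{$k$-transverse} if $d(gx,gy)\ge d(x,y)/k-k$ whenever $x,y$ lie on a common leaf of $\La$. A $\La$-isometry is $1$-transverse.

\begin{lemma}\label{finite}
Given $R\in\hX$ and $\eps,b,k>0$, there is a finite set of orbits of cuts with the following property. Let $T'$ be any $F$-tree having a $k$-transverse map $g\from R\to T'$ with $\BCC(g)<\eps/2$. If $S\in\A(\La,T')$ and $\Len S\le b$, then the cut of every edge of $S$ of length at least $\eps$ lies in one of these orbits.
\end{lemma}

\begin{proof}
Let $f\from S\to T'$ be a $\La$-isometry and let $e$ be such an edge. Let $p$ be the image of its midpoint, and $\mathcal L$ the set of leaves entering $H_e$. For each leaf $L$, the path $g(L_R)$ runs from one end of $L_{T'}$ to the other and stays within $\BCC(g)$ of it. By Lemma~\ref{overlap}, all leaves of $\mathcal L$ pass through a common point $z\in R$ with $g(z)=p$. After a translation, $z$ lies in a fixed compact fundamental domain $Z$ of $R$.

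Choose $D$ with $D/k-k-2\eps>b+1$. Suppose that $L\in\mathcal L$, and that a leaf $L'$ shares with $L$ the oriented segment of radius $D$ about $z$. The images of the endpoints of this segment are within $\eps/2$ of both $L_{T'}$ and $L'_{T'}$, and at least $D/k-k$ from $p$. By bounded cancellation they lie on opposite sides of $p$, and occur in the same order along both geodesics. So $L_{T'}$ and $L'_{T'}$ share an oriented segment of radius $b+1$ about $p$. Since $\BCC(f)\le b$, Lemma~\ref{overlap} shows that $L_S$ and $L'_S$ share an oriented segment about the midpoint of $e$. Thus $L'\in\mathcal L$.

Membership in $\mathcal L$ therefore depends only on the oriented intersection of a leaf with the $D$-neighborhood of $Z$. This leaves finitely many possibilities for $\mathcal L$. Finally, $\mathcal L$ determines the cut. If the same leaves enter $H$ and $H'$, then $1_H-1_{H'}$ has equal values at the two ends of each leaf. It is constant by Lemma~\ref{fills}, so $H=H'$.
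\end{proof}

\begin{lemma}\label{compact}
Consider a family of trees in $\hX$ with $\Len\le b$ and $\sys\ge\eps$. If their edges of length at least $\eps/(3r-3)$ determine finitely many orbits of cuts, then the family is relatively compact.
\end{lemma}

\begin{proof}
The shorter edges form a forest in each quotient graph. Collapsing it gives a tree in one of finitely many cones. By local finiteness the family lies in finitely many closed cones, and in a compact subset of each.
\end{proof}

\section{Topology of the axis bundle}\label{SecTopology}

Throughout this section we assume that $\La$ is filling and loose, that $T$ is a boundary tree, and that there are $\La$-isometries $g_n\from R_n\to T$ with $\BCC(g_n)\to0$. Write $\A=\A(\La,T)$.

\subsection{Contractibility}

\begin{proposition}\label{contractible}
Let $J$ be an interval and let $\eps,b>0$.
\begin{enumerate}
\item $\A_J$ is empty or contractible.
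\item $\{S\in\A\mid\sys S<\eps\}$ and $\{S\in\A\mid\Len S>b\}$ are nonempty and contractible.
\item $\{S\in\A\mid\sys S\ge\eps,\ \Len S\le b\}$ is compact.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A sphere in $\A_J$ lies in $\A_{[a,c]}$, where $a,c\in J$ are the extreme values of length on it. By Proposition~\ref{approx}(3) it is homotopic there to a PL sphere $u$ in $\B_{[a,c]}$, where $\B=\A(\La,R_n)$ and $\Len R_n\le a$. By Lemma~\ref{fold}, $u$ bounds a disc in $\B$. Corollary~\ref{long} pushes this disc into $\B_{[a,\infty)}$, and the track of its boundary stays in $\B_{[a,\infty)}$. So $u$ bounds a PL disc in $\B_{[a,\infty)}$. Apply Lemma~\ref{fold} to this disc. Then $\theta(\cdot,c)$ is a disc in $\B_{[a,c]}$ with boundary $u$.

(2) The second set is nonempty by Corollary~\ref{long}, hence contractible by (1). The first is nonempty because $R_n\to T$ and $T$ has arbitrarily short elements. It is open, so by Proposition~\ref{approx}(2) any sphere in it is homotopic within it to a PL sphere in some $\A(\La,R_n)$. Lemma~\ref{fold} contracts this sphere without increasing any translation length beyond its initial value.

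(3) The set is closed, and Lemmas~\ref{finite} and~\ref{compact} apply with $g=g_n$ for large $n$.
\end{proof}

\subsection{Long trees with short circuits}

For a line $M$, let $\langle M\rangle$ be the smallest lamination containing $M$. Tautness in a given tree is witnessed by finitely many turns. Consequently:
\begin{itemize}
\item[$(\dagger)$] If each leaf of a lamination $\La'$ is a limit of leaves $L_n\in\La'_n$, and every $\La'_n$ is loose, then $\La'$ is loose.
\end{itemize}

\begin{proposition}\label{binding}
The following are equivalent.
\begin{enumerate}
\item $\La$ does not bind $T$.
\item There are $S_n\in\A$ with $\Len S_n\to\infty$ and $\sys S_n\to0$.
\item There is a line $M$ with bounded image in $T$ such that $\La\cup\langle M\rangle$ is loose.
\item There is a proper free factor $A$ whose nontrivial elements are all peripheral for $\La$ and include elements of arbitrarily small length in $T$.
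\end{enumerate}
\end{proposition}

\begin{proof}
Fix a $\La$-isometry $g\from R\to T$. Clearly (4) implies (1).

\emph{(1) implies (2).} Given $\eps>0$, choose a peripheral $w$ with $\ell_T(w)<\eps$, and then $n$ with $\ell_{R_n}(w)<\eps$. By Corollary~\ref{long} there are arbitrarily long trees $S$ in $\A(\La\cup\La_w,R_n)\subset\A$. They satisfy $\ell_S(w)=\ell_{R_n}(w)<\eps$.

\emph{(2) implies (3).} Let $w_n$ represent a shortest circuit of $S_n/F$, and let $e_n$ be a longest edge of $S_n$. Since $\ell_T(w_n)\to0$, Lemma~\ref{limitaxis} gives a limit $M$ of their axes with bounded image in $T$. For large $n$ the edge $e_n$ is longer than $\ell_{S_n}(w_n)$, so no leaf of $\La_{w_n}$ crosses $H_{e_n}$. The leaves of $\La$ that cross $H_{e_n}$ share the image of $e_n$ in $T$. By Lemma~\ref{overlap} they share segments of length tending to infinity in $R$, and hence in every fixed tree of $\hX$. If $\La\cup\langle M\rangle$ were taut in some tree, then $\La\cup\La_{w_n}$ would be taut in the same tree for large $n$. The cuts $H_{e_n}$ would then contradict Lemma~\ref{taut}.

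\emph{(3) implies (4).} Let $A$ be the smallest free factor whose boundary contains both ends of $M$. It exists because the free factors with this property are closed under finite intersections. If $A$ acted freely and simplicially on its minimal subtree in $T$, then $g$ would be a quasi-isometric embedding on $M_R$. So $A$ has nontrivial elements of arbitrarily small length in $T$.

Let $D$ be the diameter of $g(M_R)$; it also bounds the diameter of the image of each leaf of $\langle M\rangle$. By Corollary~\ref{loose} there is $U\in\A(\La\cup\langle M\rangle,R)$ with an edge $e$ that is longer than $D$, and as long as we wish. This edge lies in a leaf of $\La$, so it maps isometrically to $T$. Hence $M_U$ contains no translate of $e$. It therefore lies in one component of the complement of the open edges in the orbit of $e$. The stabilizer of that component is a proper free factor, and it contains $A$. Thus $A$ is proper, and for $1\ne w\in A$ no leaf of $\La_w$ crosses $H_e$. The leaves of $\La\cup\La_w$ that cross $H_e$ all contain the image of $e$ in $R$. By Corollary~\ref{loose}, $\La\cup\La_w$ is loose.
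\end{proof}

\subsection{The proper homotopy type}

Define $\rho\from\A\to\R$ by $\rho(S)=1/\sys S-\Len S$.

\begin{proposition}\label{proper}
If $\La$ binds $T$, then $\rho$ is proper, and every continuous $\gamma\from\R\to\A$ with $\rho\gamma=\mathrm{Id}$ is a proper homotopy inverse of $\rho$. If $\La$ does not bind $T$, then $\A$ has exactly one end.
\end{proposition}

\begin{proof}
Every compact subset of $\A$ lies in one of the compact sets of Proposition~\ref{contractible}(3). The complement of such a set is the union of the two connected sets $\{\sys<\eps\}$ and $\{\Len>b\}$. If $\La$ does not bind $T$, these always meet, by Proposition~\ref{binding}. So $\A$ has one end.

Suppose that $\La$ binds $T$. By Proposition~\ref{binding} there are $\eps_0,b_0>0$ such that every $S\in\A$ has $\sys S\ge\eps_0$ or $\Len S\le b_0$. In either case a bound on $|\rho(S)|$ bounds both $\Len S$ and $1/\sys S$. So $\rho$ is proper. The section $\gamma$ is proper as well, and it remains to find a proper homotopy from the identity to $\gamma\rho$.

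Define open subsets of $\A$ by $O_0=\A$ and
$$O_j=\{\sys<1/j\},\qquad O_{-j}=\{\Len>j\}\qquad(j\ge1).$$
They are absolute retracts by Proposition~\ref{contractible}, and each compact set meets only finitely many of them. For $j\in\Z$ we have $\rho^{-1}(j)\subset O_j$. The union $O_j\cup O_{j+1}$ equals one of its two terms and contains $\rho^{-1}[j,j+1]$. Since $\gamma\rho$ preserves $\rho$, we can first define the homotopy on each $\rho^{-1}(j)\times[0,1]$ with values in $O_j$. We then extend it over each compact set $\rho^{-1}[j,j+1]\times[0,1]$ with values in $O_j\cup O_{j+1}$. The resulting homotopy is proper.
\end{proof}

\section{Fold lines}\label{SecFold}

\subsection{The ends of a fold line}

The \emph{legal lamination} of a fold line is the set of lines on which every $f_{ts}$ is isometric. The direct limit used below is that of \cite[Section 7.3]{HM}.

\begin{proposition}\label{ends}
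Let $(R_t)$ be a fold line. Its legal lamination fills, $R_t$ converges to a boundary tree $T$ as $t\to+\infty$, and $\Len R_t\to\infty$ as $t\to-\infty$. Every filling sublamination $\La$ of the legal lamination is loose. There are $\La$-isometries $g_t\from R_t\to T$ with $g_tf_{ts}=g_s$ and with $\BCC(g_t)\to0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Fix a cut $H$ and $s\le t$, and call a path in $R_s$ legal if $f_{ts}$ is isometric on it. Since there are at least two gates at each vertex, legal segments extend to legal lines, and the legal turns connect all the directions at each vertex. Suppose that no legal line crosses $H$. A legal ray beginning with an edge $e$ and one beginning with $\bar e$ together form a legal line. So all legal lines through $e$ lie on the same side of $H$. This side is the same for two edges forming a legal turn, and hence for all edges. That is absurd, since $H$ and its complement both contain cuts of edges.

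Thus the lines that enter $H$ and are legal for $f_{ts}$ form a nonempty compact set. These sets decrease as $s\to-\infty$ and $t\to+\infty$. So a leaf of the legal lamination crosses $H$, and the legal lamination fills.

Give $R_t$ the pseudometric $\lim_{u\to\infty}d(f_{ut}x,f_{ut}y)$. The associated metric space is an $\R$-tree $T$, independent of $t$, with $\ell_T=\lim\ell_{R_u}$. The quotient map $g_t$ is isometric on the leaves of the legal lamination. Closing up a leaf as in Lemma~\ref{polyhedron} shows that $\ell_T\ne0$. The images of the leaves cover $T$ and lie in its minimal subtree, so $T$ is an $F$-tree. Because the fold line is proper, $T\notin\hX$. By \eqref{bcc3},
$$\BCC(g_t)\le\Len R_t-\lim_{u\to\infty}\Len R_u,$$
which tends to zero. Properness and Lemma~\ref{ball} imply that $\Len R_t\to\infty$ as $t\to-\infty$. Since $R_t\in\A(\La,R_0)$ for $t\le0$, Corollary~\ref{loose} shows that $\La$ is loose.
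\end{proof}

\begin{proposition}\label{dense}
If $(R_t)$ runs from $\La$ to $T$, then the union of the fold lines from $\La$ to $T$ is a dense subset of the closed set $\A(\La,T)$.
\end{proposition}

\begin{proof}
The union lies in $\A(\La,T)$ by Proposition~\ref{ends}. By Proposition~\ref{approx} it suffices to find a fold line through each $U_0\in\A(\La,R_t)$. Repeated use of Corollary~\ref{long} gives $\La$-isometries
$$\cdots\to U_{-2}\to U_{-1}\to U_0\to R_t$$
with $\Len U_{-n}\to\infty$. Interpolate each of them by Stallings folds, and continue along the given line after $R_t$. The resulting path lies in $\A(\La,T)$, has strictly decreasing length, and leaves every compact set in both directions. By Lemma~\ref{polyhedron} its projection to $\X$ is proper and injective.
\end{proof}

\subsection{Criteria for binding}\label{SecCriteria}

\begin{proof}[Proof of Theorem~\ref{ThmBinding}]
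(1) If $T$ is arational, condition (4) of Proposition~\ref{binding} fails.

(2) Let $\La$ be the expanding lamination of $\phi$. A train track representative of $\phi$ gives a periodic fold line from $\La$ to the attracting tree $T_+$; the construction in \cite[Section 7.1]{HM} applies whether or not $\phi$ is geometric. By (1), $\La$ binds $T_+$. The set of peripheral conjugacy classes is $\phi$-invariant, and $\ell_{T_+}(\phi^{-n}w)\to0$ for every $w$. So $\La$ has no peripheral elements, and it binds every tree.

(3) Let $\gamma_0=(R_t)$ run from the expanding lamination $\La_0$ to the attracting tree $T_0$. Suppose that for each $n\ge1$ some fold line from $\La_n$ to $T_n$ agrees with $\gamma_0$ on $[-n,n]$, and that $\La_n$ does not bind $T_n$. Choose $w_n$ peripheral for $\La_n$ with $\ell_{T_n}(w_n)<1/n$.

The limit maps $R_0\to T_n$ and $R_0\to T_0$ both factor through $f_{n0}$, and the second factors have cancellation constant at most $\Len R_n$, which tends to zero. For $x,y\in R_0$, the segment $[f_{n0}x,f_{n0}y]$ is covered by the images of boundedly many edges of $R_0$, and the second factors are isometric on these images. By \eqref{bcc1}, the distance between the images of $x$ and $y$ in $T_n$ converges to the distance between their images in $T_0$. Lemma~\ref{limitaxis} now gives a limit $M$ of the axes of the $w_n$ with bounded image in $T_0$.

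The image in $R_0$ of a longest edge of $R_{-n}$ lies in leaves of both $\La_n$ and $\La_0$. As $\La_0$ is minimal, each of its leaves is therefore a limit of leaves of the $\La_n$. By $(\dagger)$, applied to $\La_n\cup\La_{w_n}$, the lamination $\La_0\cup\langle M\rangle$ is loose. By Proposition~\ref{binding}, $\La_0$ does not bind $T_0$, contrary to (1).
\end{proof}

\subsection{Fold lines to an arational tree}\label{SecArational}

\begin{lemma}\label{arational}
Let $T$ be arational, and let $\La$ be a filling lamination no leaf of which has bounded image in $T$. Let $T_n$ be either the constant sequence $T$ or a sequence in $\hX$ converging to $T$. In the second case $\Len T_n\to0$. In both cases, any sequence $S_n\in\A(\La,T_n)$ with lengths in a compact interval $[a,b]\subset(0,\infty)$ has a subsequence converging to a point of $\A(\La,T)$.
\end{lemma}

\begin{proof}
Let $\eps>0$. Since $T$ has dense orbits, there is a $1$-Lipschitz map $g\from R\to T$ with $R\in\hX$ and $\Len R<\eps/4$ \cite[Proposition 2.2]{LL}. There is an $m$ such that the endpoints of each leaf segment with $m$ edges have images more than $\eps+1$ apart. Otherwise, by bounded cancellation, a limit of longer and longer segments would be a leaf with bounded image. There are finitely many orbits of segments with $m$ edges. So, for large $n$, Gromov convergence gives $2$-Lipschitz maps $g_n\from R\to T_n$ with the same property. We have $\BCC(g_n)<\eps/2$, and \eqref{bcc1} shows that $g_n$ is $k$-transverse with $k$ independent of $n$. If $T_n\in\hX$, we also get $\Len T_n<\eps$.

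By Lemma~\ref{finite}, for every $\eps>0$ the edges of length at least $\eps$ in the trees $S_n$ determine finitely many orbits of cuts. After passing to a subsequence, the $S_n$ have edges $e_n$ of length at least $a/(3r-3)$ with the same cut. A circuit that misses $e_n$ is conjugate into a vertex group of the corresponding one-edge free splitting. This splitting does not depend on $n$. Its vertex groups are proper free factors, so they act freely and simplicially on their minimal subtrees in $T$. By continuity of the systole, their nontrivial elements have lengths in $T_n$ bounded away from zero, uniformly for large $n$. As $\ell_{S_n}\ge\ell_{T_n}$, it follows that $\sys S_n$ is bounded away from zero. Apply Lemmas~\ref{compact} and~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmArational}]
The two conditions are necessary by Proposition~\ref{ends}. Assume that they hold, and choose $T_n\in\hX$ converging to $T$. Given $a>0$, we have $\Len T_n<a$ for large $n$. The track of $T_n$ under the homotopy of Corollary~\ref{long} then contains a tree of $\A(\La,T_n)$ of length $a$. By Lemma~\ref{arational}, $\A=\A(\La,T)$ contains a tree of length $a$. The same lemma with $T_n=T$ shows that $\Len\from\A\to(0,\infty)$ is proper. Since cancellation is bounded by length, Proposition~\ref{approx}(1) shows that $S\to T$ as $\Len S\to0$.

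Let $S\in\A$, and consider the trees $S'\in\A$ with $\Len S'\ge\frac12\Len S$ that receive a $\La$-isometry from $S$. They form a compact set, by properness and Lemma~\ref{closed}. A shortest one has length $\frac12\Len S$, since otherwise it could be folded slightly further. Repeating this gives $\La$-isometries $S\to S_1\to S_2\to\cdots$ in $\A$ with $\Len S_n\to0$. Extend the sequence backward and interpolate, as in the proof of Proposition~\ref{dense}. The result is a fold line from $\La$ to $T$ through $S$.
\end{proof}

\subsection{Examples}\label{SecExamples}

\paragraph{Example: binding with two reducible ends.}
Let $F=\langle a,b\rangle$, and let $a$ act on a copy $L$ of $\R$ by unit translation. For $s>0$, form $R^s$ from disjoint translates of $L$, indexed by $F/\langle a\rangle$, by equivariantly attaching an arc of length $s$ from $L(0)$ to $bL(s)$. For $s'<s$, map $R^s$ to $R^{s'}$ by the identity on $L$, sending the arc to the arc followed by $bL[s',s]$. As $s$ decreases this is a fold line. Its limit $T$ is the Cayley tree with the $b$-edges collapsed.

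The legal lamination $\La$ contains the axis of $a$ and the line $\cdots aabaa\cdots$. So the Whitehead graph of $\La\cup\La_b$ in the Cayley tree contains the cycle $a,\bar a,b,\bar b$, and no power of $b$ is peripheral. Every element not conjugate to a power of $b$ has length at least $1$ in $T$. Thus $\La$ binds $T$, although $T$ is simplicial and $\La$ has a leaf carried by a proper free factor.

\paragraph{Example: a bundle with one end.}
We use the wedge construction of \cite[Section 7.1]{HM}. Let $G_t$ and $G'_t$ be the quotient graphs of fold lines for two free groups, with base points preserved by the fold maps. Then $G_t\vee G'_t$ is a fold line for the free product, running from its legal lamination $\La$ to some tree $T$. For $t>0$, the map $G_{-t}\vee G'_{-t}\to G_t\vee G'_t$ factors through $G_{-t}\vee G'_t$, which therefore lies in $\A(\La,T)$. As $t\to\infty$ the length of this graph tends to infinity and its systole tends to zero. By Proposition~\ref{binding}, $\La$ does not bind $T$.

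\paragraph{Example: a disconnected set of weak train tracks.}
Let $F=\langle c\rangle*F_3$. Let $Y$ be the Cayley tree with the $c$-edges collapsed, and let $y$ be the vertex fixed by $c$. There are six $\langle c\rangle$-orbits of directions at $y$. Label the directions $a_i,b_i$, $i\in\Z$, so that $c$ adds $3$ to the indices. Let $W$ be the ladder with edges $a_ia_{i+1}$ and $b_ib_{i+1}$ for all $i$, and $a_ib_i$ for $i\in3\Z$. Let $\La$ consist of the lines of $Y$ all of whose turns are translates of edges of $W$.

The graph $W$ stays connected when any vertex is removed. The proof of Lemma~\ref{taut} therefore gives the following, for any cut $H$ and oriented edge $e$ of $Y$:
\begin{itemize}
\item[$(\ddagger)$] If no leaf with both ends in $H_e$ crosses $H$, then $1_H$ is constant on $H_e$.
\end{itemize}
Since each edge of $Y$ lies in a leaf, it follows that $\La$ fills.

Call the pair $\{a_1,b_2\}$ red and the pair $\{a_2,b_1\}$ blue. Neither is an edge of $W$. Removing either pair leaves two components, one accumulating at each fixed point $c^{\pm\infty}$ of $c$. Let $T$ be obtained from $Y$ by equivariantly folding each pair along length $1/3$, creating a red and a blue segment at $y$. Let $H_{\rm red}$ be the cut consisting of $c^{-\infty}$ and the ends beyond the directions $a_i$, $i\le1$, and $b_i$, $i\le2$. Define $H_{\rm blue}$ in the same way using $a_i$, $i\le2$, and $b_i$, $i\le1$. All four intersections of these two cuts and their complements are nonempty, so no tree has both as cuts of edges.

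Each of the two cuts occurs in $\A(\La,T)$. Fold only the red pairs in $Y$. Removing the $\langle c\rangle$-translates of the red pair from $W$ leaves the translates of the component $\{a_2,a_3,b_3,b_4\}$. Replace $y$ by one vertex for each component, carrying the four edges of that component. Replace each red segment at $y$ by two copies, joining its far end to the vertices of the two adjacent components. Done equivariantly, this gives a tree in $\A(\La,T)$ having an edge with cut $H_{\rm red}$. The blue case is symmetric.

We claim that every $S\in\A(\La,T)$ has one of the two cuts. Having an edge with a given cut is an open condition, so this will show that $\A(\La,T)$ is disconnected.

Let $f\from S\to T$ be a $\La$-isometry. Choose $x$ on the axis of $c$ such that $p=f(x)$ is neither a vertex nor the image of a vertex. Let $H$ be the cut at $x$ that contains $c^{-\infty}$. It separates $c^{-\infty}$ from $c^{+\infty}$, and every leaf crossing it passes through $p$. By $(\ddagger)$, this is possible only if $p$ lies in a folded segment at $y$. After translating by a power of $c$, we may assume by symmetry that $p$ lies in the red segment. The image of the axis later reaches $cp$, which is on the same side of $p$ as $y$. We may therefore choose $x$ so that, at $x$, the image of the axis moves toward $y$.

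By $(\ddagger)$, $1_H$ is constant beyond each direction at $y$, and so defines a set of vertices of $W$. A leaf entering $H$ passes through $p$ moving away from $y$. Hence, whenever an edge of $W$ has exactly one endpoint in $H$, that endpoint belongs to the red pair. It follows that $H$ contains the component of $W-\{a_1,b_2\}$ accumulating at $c^{-\infty}$, misses the other component, and contains $a_1$ and $b_2$. So $H=H_{\rm red}$, which proves the claim.

\end{document}
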